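# Pinch-off of Any Number of Viscous Droplets of Prescribed Shapes in the Absence of Surface Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that exact $N$-logarithmic solutions of the Hele-Shaw problem without surface tension can pinch off any number of viscous droplets, whose shapes and positions are prescribed to any accuracy. The solutions start arbitrarily close to any smooth front, shed the droplets in an arbitrarily short time, and form no cusps. After shedding one more droplet, which in general cannot be avoided, the front is exactly planar forever.

---

When air displaces a viscous fluid in a Hele-Shaw cell, the front between them is unstable [1]. By Darcy's law and incompressibility the pressure in the fluid is harmonic, and at zero surface tension it is constant on the front. We work in the periodic channel $\mathbb C/2\pi i\mathbb Z$, with $z=x+iy$. The fluid lies on the right and is withdrawn at $x=+\infty$ with unit speed. If $z(t,\phi)$ maps $\operatorname{Im}\phi\le0$ conformally onto the fluid, the motion obeys the Laplacian growth equation [2]

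$$\operatorname{Im}(\bar z_t z_\phi)=1. \tag{1}$$

This equation has the $N$-logarithmic solutions [3]

$$z(t,\phi)=\tau(t)+i\phi+\sum_{k=1}^N\alpha_k\log\big(1-a_k(t)e^{-i\phi}\big),\qquad |a_k|<1. \tag{2}$$

The $\alpha_k$ are constants, and $\tau$ and $a_k$ are determined by

$$\begin{aligned}
\beta_k&=\tau-\log\bar a_k+\sum_l\alpha_l\log(1-\bar a_ka_l)=\text{const},\\
t+C&=\frac1{2\pi}\oint x\,dy=\tau+\frac12\sum_{k,l}\alpha_k\bar\alpha_l\log(1-a_k\bar a_l).
\end{aligned}\tag{3}$$

Mineev-Weinstein, Doolen, Pearson and Dawson [4] found a solution (2) in which two singularities reach the unit circle together, one oval droplet detaches, and a planar front moves on. They asserted, without a construction, that many droplets of various shapes can be produced in the same way. The difficulty is to keep the map univalent and free of cusps between the pinch-offs.

In this paper we prove that assertion, and show that the droplets and the initial front can be chosen independently and at will.

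A *fluid domain* is the part of the channel to the right of a smooth simple curve that goes once around it. A *droplet* is a smoothly bounded Jordan domain. A fluid domain and a disjoint droplet are in *strict contact* if their closures have exactly one common point, and both are convex there with nonzero curvature. They are in *simple contact* if the contact is strict, or if the same conditions hold except that the fluid domain is planar, $\{x>L\}$. A droplet $D$ *pinches off* from $\Omega(t)$ at $t^*$ if it is in simple contact with $\Omega(t^*)$ and

$$\bigcap_{t<t^*}\Omega(t)=\overline{\Omega(t^*)}\cup\overline D .$$

**Theorem.** *Let $\Omega$ be a fluid domain, $\mathcal U$ a $C^\infty$ neighborhood of it, and $T_0>0$. Let $V_1,\dots,V_n$, $n\ge0$, be Jordan domains with disjoint closures in $\Omega$, and let $K_j\subset V_j$ be closed Jordan domains. There are times $0=t_0<t_1<\dots<t_{n+1}<T_0$ and fluid domains $\Omega(t)$, $t\ge0$, with $\Omega(0)\in\mathcal U$, such that:*

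1. *On each interval $[t_{j-1},t_j)$, $\Omega(t)$ is given by a solution (2) of (1) that is univalent and has $z_\phi\ne0$ up to the boundary.*
2. *At $t_j$ one droplet $D_j$ pinches off, and $K_j\subset D_j\subset V_j$ for $j\le n$. One block of the $a_k$ reaches the unit circle, and its terms are dropped from (2). The other parameters are continuous.*
3. *For $t\ge t_{n+1}$ the front is exactly planar.*
4. *If the front of $\Omega$ is a smooth graph $x=h(y)$, the solution extends to all $t<0$, with $a_k=O(e^t)$ as $t\to-\infty$.*

The proof reverses time, so that the fluid advances and absorbs the droplets one by one. The reversed flow is stable, but it may trap air bubbles or form cusps. We show that the droplets can be cut out of the fluid by thin cracks of air that close without doing either.

We begin with the weak form of the reversed flow [5,6]. Let $E$ be open, with $\{x>L\}\subset E\subset\{x>-L\}$ for some $L$. For each $s\ge0$ there is a unique $u=u_s\ge0$, locally in $W^{2,q}$ for all finite $q$, such that

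$$\Delta u=(1-\chi_E)\chi_{\{u>0\}},\qquad u=0\ \text{ for }x\ll0,\qquad u-sx\ \text{ bounded for }x>0. \tag{4}$$

The moving fluid occupies $W_s(E)=\{u_s>0\}$, and $u_s$ is the time integral of the pressure. We use the following standard facts.

**(a)** If $\tilde u\ge0$, $\Delta\tilde u\le1-\chi_E$ and $u-\tilde u$ is bounded above, then $u\le\tilde u$, because $(u-\tilde u)_+$ is bounded and subharmonic. So $u$ increases with $E$ and $s$, is convex in $s$, and $u_0=0$. By compactness and uniqueness, $u$ depends continuously on $s$ and on $\chi_E$ (in $L^1$, with $L$ fixed).

**(b)** $W_s$ is connected, $|W_s\setminus E|=2\pi s$, and $W_{s+s'}(E)=W_{s'}(E\cup W_s(E))$ for $s'>0$. A component of $E$ on which $u$ vanishes has no effect on $u$.

**(c)** If $u(z)>0$ and the disk $B(z,\rho)$ misses $E$, then $\sup_{B(z,\rho)}u\ge\rho^2/4$.

A *seed* $G$ is either a fluid domain, whose front may have finitely many corners with fluid angle in $(\pi,2\pi)$, or the union of a fluid domain and a droplet in simple contact. Since $\nabla u=0$ wherever $u=0$, Hopf's lemma gives

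$$\overline G\subset W_s(G)\qquad(s>0). \tag{5}$$

A free boundary point is *regular* if the zero set of the solution contains a small cone with vertex there. We need the regularity theorem for the obstacle problem [7] in the following form.

**(A)** *Let $U^\nu\ge0$ solve $\Delta U^\nu=F^\nu\chi_{\{U^\nu>0\}}$ in a disk, with $F^\nu\ge1/2$ bounded in $C^{k+1}$, $k\ge1$, and let $U^\nu\to U$ uniformly. Near a regular point of $U$, the sets $\{U>0\}$ and, for large $\nu$, $\{U^\nu>0\}$ each lie on one side of a single arc. These arcs converge in $C^k$, and they are analytic where the coefficient equals 1.*

By (a), (c) and (A), an everywhere regular boundary $\partial W_s(G)$ stays regular, and changes little in $C^\infty$, when $s$ changes slightly. The same holds when $G$ is replaced by a seed that is close to it in area and lies in a small neighborhood of $\overline G$. In particular, the topology of $W_s$ is constant on any interval of regular times.

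Statement (A) also applies at $s=0$, near a smooth point of $\partial G$. Let $d$ be the distance to $\partial G$. Put $U_0=0$ outside $G$ and $U_0=d^2/2+c_3d^3+\dots+c_{k+3}d^{k+3}$ inside. The coefficients are functions of arclength, chosen recursively so that $\Delta U_0=1+O(d^{k+2})$. Then $U=u_s+U_0$ satisfies the equation in (A), with $F=\Delta U_0$ in $G$ and $F=1$ outside. Hence, wherever seeds $G^\nu$ converge smoothly to $G$, the curves $\partial W_s(G^\nu)$ are regular and converge smoothly to $\partial G$ as $\nu\to\infty$ and $s\to0$.

This does not cover necks, or the tips of very thin cracks. For these we need a criterion that does not depend on the fine geometry. In the annulus $r/M<|z-z_0|<Mr$ use the coordinates

$$\xi+i\theta=\log\frac{z-z_0}{r}.$$

An *approximate sector*, with axis $\theta_0$ and half-angle $\omega\in[\pi/2,\pi]$, is the part of the annulus between two $C^1$ curves that run across it. In the $(\xi,\theta)$ plane these sides must stay at distance less than $\eta$ from the lines $\theta=\theta_0\pm\omega$, and the tangent direction of each must vary by less than $2\pi/3$. Each side is therefore a graph, in some direction, with Lipschitz constant $\sqrt3$. A set is *starlike* about $z_0$ if its indicator does not increase along rays from $z_0$. All disks below are small enough to embed in the channel.

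**(B)** *There are absolute constants $M>1$ and $0<\eta<1/10$ with the following property. Let the seed $G$ be starlike in $B(z_0,Mr)$ about $z_0\in\overline G$. Suppose that for every $0<\sigma\le s$, the part of $W_\sigma(G)$ in the annulus is one approximate sector, or two with disjoint closures, with axes and half-angles independent of $\sigma$. Then every point of $\partial W_s(G)$ in $B(z_0,r)$ is regular.*

To prove this, put $u=u_s$ and

$$w=2u-(z-z_0)\cdot\nabla u=2u-\partial_\xi u. \tag{6}$$

This function is continuous and vanishes outside $W_s$. In $W_s\cap B(z_0,Mr)$ it is superharmonic, since $\Delta w=(z-z_0)\cdot\nabla\chi_G\le0$.

By convexity, $u=\int_0^sp_\sigma\,d\sigma$, where $p_\sigma$ is the increasing limit of $(u_\sigma-u_{\sigma-h})/h$ as $h\downarrow0$. These quotients are nonnegative, subharmonic and bounded by $u_{\sigma+1}$. They are harmonic in $W_{\sigma-h}$ and zero outside $W_\sigma$. So $p_\sigma$ is harmonic in $W_\sigma$ and vanishes continuously on the sides of its sectors.

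We first show that $w\ge0$ on $\xi=0$ if $M$ is large and $\eta$ is small. Otherwise there are counterexamples with $M\to\infty$, $\eta\to0$ and convergent half-angles. In each, take a sector $Q$ of $W_s$ in which the inequality fails, and rotate it so that $\theta_0=0$. Extend $u|_Q$ by zero in the $(\xi,\theta)$ plane, and normalize $u(0,0)=1$. The Harnack and Carleson estimates in Lipschitz domains [8] give, far enough along the sequence,

$$p_\sigma\le C_R\,p_\sigma(0,0)\,(\omega+\eta-|\theta|)^\gamma\qquad\text{in }Q\cap\{|\xi|\le R\},$$

with uniform $C_R$ and $\gamma>0$. Integration in $\sigma$ gives the same bound for $u$. A subsequence therefore converges locally uniformly to a positive harmonic function in a strip, vanishing on its sides. Such a function has the form

$$v=(Ae^{\kappa\xi}+Be^{-\kappa\xi})\cos\kappa\theta,\qquad A,B\ge0,\qquad \kappa=\frac{\pi}{2\omega}\le1 .$$

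Inside the strip, $w\to2v-\partial_\xi v\ge v>0$ locally uniformly.

The negative part $w_-$ is subharmonic. It is bounded in $L^2_{\rm loc}$ by Caccioppoli's inequality for $u$, and it tends to zero almost everywhere. So it tends to zero in $L^1_{\rm loc}$, and hence locally uniformly.

Now center a rectangle of fixed small size on a side of $Q$ near $\xi=0$, aligned with the direction in which that side is a graph. Choose its proportions so that its top face lies well inside $Q$. In the part of the rectangle in $Q$, let $h_1$ be the harmonic measure of the top face, and $h_2$ that of the whole boundary except the side of $Q$. The minimum principle gives $w\ge c\,h_1-o(1)h_2$ with $c>0$. The boundary Harnack principle [8] gives $h_2\le Ch_1$ in the rectangle of half the size. Thus $w\ge0$ near the sides too, which is a contradiction.

The minimum principle now gives $w\ge0$ in $B(z_0,r)$. So $u/|z-z_0|^2$ does not increase along rays, and $W_s\cap B(z_0,r)$ is starlike, hence connected. By (5), $w(z_0)=2u(z_0)>0$. Therefore $w>0$ throughout this set.

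Finally, let $z_1$ be a free boundary point in $B(z_0,r)$. Choose $\rho$ so that the closure of $B(z_1,2\rho)$ lies in $B(z_0,r)\setminus\overline G$. Since $w>0$ wherever $u>0$, there is $C_1$ such that, for all unit vectors $e$,

$$H=C_1w-\partial_eu-u\ge-\rho^2/4\qquad\text{in }B(z_1,2\rho).$$

For $z_2\in W_s\cap B(z_1,\rho)$, the function $H+|z-z_2|^2/4$ is harmonic in $W_s\cap B(z_2,\rho)$ and nonnegative on its boundary. Hence $H(z_2)\ge0$, so $C_1w\ge|\nabla u|$ in $B(z_1,\rho)$. In that disk, (6) therefore stays nonnegative when $z_0$ is moved by at most $1/C_1$. So $u$ vanishes just beyond $z_1$ on the rays from all these centers. These rays fill a cone, which proves (B).

Let us turn (B) into a stability statement. A *mark* of $G$ is a pair $(z_0,r)$ such that $G$ consists of one or two approximate sectors, as in (B), in the larger annulus $r/2M<|z-z_0|<2Mr$. Its *core* is $B(z_0,r/4M)$. Seeds $G^\nu$ converge to $G$ *admissibly* if there are finitely many marks $(z_i,r_i)$ of $G$, with disjoint disks $B(z_i,2Mr_i)$, such that:

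- $G^\nu\to G$ in area, and $G^\nu$ eventually lies in any neighborhood of $\overline G$;
- outside the cores the boundaries are smooth and converge smoothly;
- $G^\nu$ is starlike in $B(z_i^\nu,Mr_i)$ about a point $z_i^\nu\in\overline{G^\nu}$, where $z_i^\nu\to z_i$.

**(C)** *Suppose that $W_s(G)$ is a fluid domain for all small $s>0$, and that $G^\nu\to G$ admissibly. Fix a sufficiently small $s_0>0$. For large $\nu$, $W_s(G^\nu)$ is a fluid domain with analytic front for all $0<s\le s_0$, and $W_{s_0}(G^\nu)\to W_{s_0}(G)$ smoothly.*

Indeed, for large $\nu$ and $0<s\le s_0$, the curves $\partial W_s(G^\nu)$ are regular and $C^1$ close to $\partial G$ outside the doubled cores, by (A). So (B) applies at each mark, and the curves are regular everywhere. At $s=s_0$ they converge smoothly to $\partial W_{s_0}(G)$, which is a single curve. Their topology is constant on $(0,s_0]$, and (C) follows.

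We may take $\mathcal U$ open. By (A), fix $0<T<T_0$ such that $W_s(\Omega)$ is a fluid domain for $0<s\le T$ and $W_T(\Omega)\in\mathcal U$. Consider a set $E=G\cup D_1\cup\dots\cup D_m$, made of a seed and droplets with pairwise disjoint closures. Call $E$ *good* if:

- $W_s(E)$ is a fluid domain with analytic front for $0<s\le T$, and $W_T(E)\in\mathcal U$;
- there are times $0<s_m<\dots<s_1<T$ such that $W_{s_j}(E)$ is in strict contact with $D_j$.

Thus $\Omega$ is good, with $m=0$.

**(D)** *Let $E$ be good. If $G^\nu\to G$ admissibly and $D_j^\nu\to D_j$ smoothly, the perturbed set is good for large $\nu$. If $G=\Omega'\cup D$ is a strict contact, then moving $D$ slightly away from $\Omega'$ along the common normal gives a good set with seed $\Omega'$, in which the moved droplet is absorbed first.*

Note first that smooth convergence of strict contacts is admissible, as is smooth convergence of contacts with a fixed planar front. Near the contact point both pieces are convex, so their union is starlike about that point. A small $r$ gives a mark there, with two sectors and $\omega=\pi/2$.

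By (b), the flow of $G$ alone agrees with that of $E$ up to $s_m$. By (A), it remains regular slightly longer. By (C) and (A), the flows of $G^\nu$ are regular on this whole interval, and they converge smoothly and uniformly for $s\ge s_0$. By (5), the flow of $G$ overlaps $D_m$ immediately after $s_m$. So the perturbed front first meets $D_m^\nu$ at a time tending to $s_m$, and only near the old contact point. Both curves are strictly convex there, so the new contact is strict.

Restart the flows from these contacts, which converge admissibly, and repeat. After the last droplet we obtain smooth convergence of the domains at time $T$. This proves the first assertion. For the second, (5) and (A) show that the flow of $\Omega'$ meets the moved droplet in a strict contact, at a time that tends to zero with the displacement. These contacts converge admissibly to $G$, and the same argument applies. This proves (D).

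We now cut a crack into a good set whose seed $G$ is a smooth fluid domain. In Cartesian coordinates $(X,Y)$, let $I=[0,\ell]\times\{0\}$ be a segment that starts transversally on the front and otherwise lies in $G$. Near the origin, $G=\{X>h_0(Y)\}$ with $h_0(0)=0$. A domain $\{X>h(Y)\}$ is starlike in a disk about $(c,0)$ provided that

$$h-Yh'\le c \tag{7}$$

at its boundary points in that disk.

Put $\Lambda=100M/\eta$. Choose $\delta_1<\ell$ so small that the center $(3\delta_1,0)$ and the radius $\Lambda\delta_1$ form a mark of $G$, with $\omega=\pi/2$. We also require that $h_0-Yh_0'$, which is $O(\delta_1^2)$ in the marked disk, be less than $\delta_1$ there. Then choose $\delta$ so small that the disks of radius $3M\Lambda\delta$ centered on $I\cap\{X\ge\delta_1\}$ lie in $G\cap\{X>\delta_1/2\}$.

Let $\psi(q)$ be smooth and even, with $0\le\psi\le1$, equal to 1 near 0 and to 0 for $|q|\ge1$. Require $\psi'<0$ wherever $q>0$ and $0<\psi<1$, and

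$$|q\psi'(q)|\le\frac{\delta}{2\delta_1}. \tag{8}$$

Such a function exists because $\int_0^1dq/q$ diverges.

The first step replaces $h_0$ by $h=h_0+(\delta_1-h_0)\psi(Y/\varepsilon)$. For $|Y|\le\varepsilon$, with $q=Y/\varepsilon$,

$$h-Yh'=(1-\psi)(h_0-Yh_0')+\delta_1\psi-(\delta_1-h_0)q\psi'\le\delta_1+\frac\delta2+O(\varepsilon). \tag{9}$$

So (7) holds with $c=3\delta_1$, and the new domains converge admissibly to $G$ as $\varepsilon\to0$. By (D), a small $\varepsilon$ keeps the set good. The crack now has a flat tip at $X=b=\delta_1$.

Each later step advances the tip from $b$ to some $b'\le b+\delta$, by adding $(b'-b)\psi(Y/\varepsilon')$ to $h$. Here $\varepsilon'$ is smaller than the half-width of the current flat tip. Use the center $(b'+2\delta,0)$ and the radius $\Lambda\delta$. By (8) and (9), condition (7) holds along the whole crack.

We must check that this pair is a mark. Its disk meets no air other than the part of the crack in $X>\delta_1/2$, whose half-width is at most the first width $\varepsilon$. On that part $h'\operatorname{sgn}Y\le o(1)$ as $\varepsilon\to0$. For the first step this follows from

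$$h'=(1-\psi)h_0'+(\delta_1-h_0)\psi'/\varepsilon,\qquad \psi\ge1/4,$$

and for later steps $h'\operatorname{sgn}Y\le0$. The tangent of each side therefore varies by at most $\pi/2+o(1)$, also in the coordinates $(\xi,\theta)$. So one sufficiently small choice of $\varepsilon$ makes all later pairs marks, with $\omega=\pi$, whatever the later widths are.

By (D), each step keeps the set good if its width $\varepsilon'$ is small enough. The step length $\delta$ is fixed, so finitely many steps reach $X=\ell$. We have removed from $G$ a connected crack along $I$, inside any given neighborhood of $I$, and the set is still good.

Next suppose that $I$ is a crosscut of $G$, transversal to the front at both ends. Take $\delta_1$ so small that, in addition, the disk of radius $3M\Lambda\delta_1$ about the midpoint lies in $G$. Grow cracks from both ends, and stop each at distance $2\delta_1$ from the midpoint. For small $\delta_1$, and by the choice of $\delta$, neither crack enters a marked disk of the other. The midpoint and the radius $\Lambda\delta_1$ now form a mark with two sectors and $\omega=\pi/2$. By (7), the domain is starlike about the midpoint in the marked disk.

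Move the origin to the midpoint, and join the tips by a bridge of air. In each quadrant the bridge is bounded by a convex arc that starts as $|Y|=\varepsilon''X^2$ and merges smoothly into the flat tip at height $O(\varepsilon'')$. The ratio $|Y/X|$ increases along these arcs, so starlikeness is preserved. The bridge separates the fluid into a fluid domain and a droplet in strict contact. As $\varepsilon''\to0$ these seeds converge admissibly. By (D), the cut keeps the set good.

We use these two operations to make the prescribed droplets. Suppose that $D_1,\dots,D_{j-1}$ have been made, and that the fluid domain $G$ contains $\overline V_j,\dots,\overline V_n$. Take a simple closed polygon $\Pi\subset V_j\setminus K_j$ surrounding $K_j$. Take a polygonal path $e_1,\dots,e_k$ in $G$ that starts normally on the front, avoids $K_j$ and the later $\overline V_l$, and ends by going once around $\Pi$. Choose it simple, except that its endpoint is interior to an earlier edge $e_i\subset V_j\setminus K_j$. Surround the edges by thin rectangles that obey the same restrictions. Rectangles of disjoint edges should be disjoint, and only the first should meet the front.

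For $l=1,\dots,k-1$ in turn, grow a crack in the $l$th rectangle, on a line parallel and close to $e_l$. It runs from the last point where that line leaves the air to slightly beyond the end of $e_l$. For $l>1$ it starts on the preceding crack, and Sard's theorem lets us make the start transversal. In the last rectangle choose in the same way a crosscut from crack $k-1$ to crack $i$, and cut along it.

The removed set contains a closed curve that passes in order through the convex rectangles $i,\dots,k$. This curve is homotopic to $\Pi$ in $V_j\setminus K_j$. So the fluid component containing $K_j$ is relatively compact in $V_j$, and must be the new droplet. Separate it slightly, as in (D), and call it $D_j$. The set is good, $K_j\subset D_j$, $\overline D_j\subset V_j$, and the later $\overline V_l$ remain in the fluid domain. This completes the induction.

One more cut makes the front planar. Take $L$ beyond the rightmost point of the front, and grow a horizontal crack from that point to $x=L$. In its last step use $\min(1,2\psi)$ in place of $\psi$, which still satisfies (7) by (8). The air now lies in $x\le L$ and meets $x=L$ in a short flat tip. Each end of this tip is a corner with fluid angle in $(\pi,2\pi)$.

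We cut along the rest of the circle $x=L$, removing fluid only on its left. At a corner put $Y=L-x$, and let $X$ run along the circle away from the flat tip. Locally the air is $\{Y\ge0,\ X\le h_0(Y)\}$. Perform the preceding steps and the bridge for $Y\ge0$ only, with $\delta_1$ small compared with the length of the flat tip.

The straight side $Y=0$ is radial for all the centers, so starlikeness and the sector conditions still hold. In the first step $2\omega$ is now the fluid angle of the corner. The corner that is not being advanced receives its own small mark, of the same kind as in a first step. Thus (D) applies at every step. The bridge removes both corners, and we obtain a good set

$$E=\{x>L\}\cup D_{n+1}\cup D_n\cup\dots\cup D_1, \tag{10}$$

whose seed is the simple contact of $\{x>L\}$ with $D_{n+1}$.

It remains to make the flow exactly logarithmic. Let $g$ map the unit disk conformally onto $D_j$. Replace $g(\zeta)$ by $g(\rho\zeta)$ with $\rho$ slightly below 1, and approximate the Cauchy integral for its derivative by Riemann sums. This approximates $g$ smoothly by univalent maps

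$$c+\sum_l\gamma_l\log(1-b_l\zeta),\qquad |b_l|<1 .$$

Replace each droplet by the image of such a map, and translate the last one so that it again touches $x=L$. By (D), the set (10) stays good, and the inclusions $K_j\subset D_j\subset V_j$ persist.

For such a map $g$, the Schwarz function $S(g(\zeta))=\overline{g(1/\bar\zeta)}$ equals $\bar z$ on $\partial D_j$. Its derivative has only finitely many simple poles in $D_j$. Call them $\beta_k$, and call the residues $\bar\alpha_k$. Integrating $d\bar z$ and $z\,d\bar z$ around the droplet gives

$$\sum_{\beta_k\in D_j}\alpha_k=0,\qquad |D_j|=-\pi\sum_{\beta_k\in D_j}\bar\alpha_k\beta_k. \tag{11}$$

On $\{x>L\}$ put $S=2L-z$. In $W_s(E)$ define locally

$$S_s=S-4\partial_zu_s\ \text{ in }E,\qquad S_s=\bar z-4\partial_zu_s\ \text{ outside }E .$$

By (4) and Morera's theorem, $S_s'$ is meromorphic in $W_s(E)$. Its poles and residues are those of the absorbed droplets, and $S_s'\to-1$ as $x\to+\infty$. On the front, $S_s=\bar z$.

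Let $f(\zeta)=\tau+\log\zeta+O(1/\zeta)$, with $\tau$ real, map $|\zeta|>1$ conformally onto $W_s(E)$. The front is an analytic simple curve, so $f$ is univalent with $f'\ne0$ up to the unit circle. The identity $f(\zeta)=\overline{S_s(f(1/\bar\zeta))}$ continues $f'$ inside the circle and gives

$$f'(\zeta)=\frac1\zeta+\sum_k\frac{\alpha_k}{\zeta-a_k},\qquad f(1/\bar a_k)=\beta_k .$$

By (11), this is (2) with $\zeta=e^{i\phi}$. Put $t_j=T-s_j$ and $t_{n+1}=T$, and define

$$\Omega(t)=W_{T-t}(E)\quad(t<T),\qquad \Omega(t)=\{x>L+t-T\}\quad(t\ge T).$$

By the area law in (b), the parameters satisfy (3) on each interval $[t_{j-1},t_j)$, and they are continuous there.

To verify (1), vary $\tau$ and the $a_k$. The expression $P=\operatorname{Im}(\overline{\delta z}\,z_\phi)$ extends to a rational function of $\zeta$, symmetric in the unit circle. Its only possible poles are $a_k$ and $1/\bar a_k$, and at the latter

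$$P=\frac{\bar\alpha_k\,\delta\beta_k}{2(1-\bar a_k\zeta)}+O(1).$$

If all $\delta\beta_k=0$, then $P$ is constant. It equals its mean on the circle, which is $\delta t$ by the second equation in (3). If also $\delta t=0$, then $\delta f/(\zeta f')$ is holomorphic outside the circle, imaginary on it, and real at infinity. So $\delta f=0$. The system (3) is therefore nondegenerate, the parameters are analytic in $t$, and $P=\delta t$ is equation (1).

By (5) and (c), $D_j$ pinches off at $t_j$. As $t\uparrow t_j$, Carathéodory's kernel theorem shows that the maps $f$ converge to the map onto $\Omega(t_j)$. Hence $|a_k|\to1$ exactly when $\beta_k\in D_j$, and the other parameters are continuous. This proves parts 1–3.

For part 4, shrink $\mathcal U$ so that it consists of graphs. Then $\Omega(0)+e\subset\Omega(0)$ for all vectors $e$ in a cone about the positive $x$ direction. By (a) and (b), the same is true of $W_s(E)$ for every $s>T$. All its boundary points are therefore regular, and the preceding calculation applies for all $t<0$. Since $W_s(E)\supset\{x>L-s\}$, the maximum principle gives $\log|f^{-1}(z)|\ge x-L+s$ there. At $z=\beta_k$ this gives $a_k=O(e^{-s})=O(e^t)$. The theorem is proved.

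The extra droplet cannot be omitted in general. Take $\Omega=\{x>-2\}$, let $R=\{1/2<|z|<1\}$, and consider the reversed flow of $\{x>2\}\cup R$. It touches $R$ at $s=1$. At a slightly later time $s^*$, Hopf's lemma gives $u>0$ on $|z|=3/4$, while $u$ is as small as we please in the unit disk.

Now replace $R$ by a C-shaped droplet $D\subset\{1/4<|z|<3/2\}$ that differs from $R$ by a set of small area. By (a) and (c), at time $s^*$ we still have $u>0$ on $|z|=3/4$, and $u(0)=0$. So $W_{s^*}$ encloses air and is not a fluid domain. A solution that sheds only $D$ and is then planar coincides, read backward, with this flow, because the time integral of its pressure solves (4). If it starts close to $\Omega$, its initial domain contains the origin, so it passes through $W_{s^*}$. No such solution exists.

Previous studies supply several of the ideas used here. The conservation of the singularities of the Schwarz function goes back to Richardson [9], who also treated the merging of fluid regions under injection. Approximation by quadrature domains appears in Gustafsson [10]. Receding flows were constructed from their final state by DiBenedetto and Friedman [11]. Thin cracks of air were studied by formal asymptotics by Hohlov, Howison, Huntingford, Ockendon and Lacey [12]. The function (6) is the usual tool for starlike free boundaries. The last comparison in (B) is Caffarelli's [7], and the passage from almost positive to positive has a counterpart in the thin obstacle problem [13].

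The weak theory [5,6] continues the reversed flow through changes of topology, but does not tell which changes occur. For injection problems, Figalli, Ros-Oton and Serra [14] bound the dimension of the set of singular times, and Collins, Kim and Munoz [15] describe the space-time geometry of advancing fronts. These results allow trapped bubbles, which an exact solution (2) must avoid at every instant. The break-off studied in [16] is that of an air bubble rather than a viscous droplet. The new ingredients here are the criterion (B), which is uniform in the width of a crack, and the cutting procedure based on it.

Our construction gives no bound on the number of logarithms, and we have not treated the radial geometry. The cracks have very large curvature, so we make no claim that these solutions survive at a fixed positive surface tension.

---

[1] P. G. Saffman and G. I. Taylor, Proc. R. Soc. London A **245**, 312 (1958).

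[2] P. Ya. Polubarinova-Kochina, Dokl. Akad. Nauk SSSR **47**, 254 (1945); L. A. Galin, *ibid.* **47**, 246 (1945).

[3] S. D. Howison, J. Fluid Mech. **167**, 439 (1986); M. Mineev-Weinstein and S. P. Dawson, Phys. Rev. E **50**, R24 (1994).

[4] M. Mineev-Weinstein, G. D. Doolen, J. E. Pearson and S. Ponce Dawson, arXiv:patt-sol/9912006.

[5] C. M. Elliott and V. Janovský, Proc. R. Soc. Edinburgh A **88**, 93 (1981); M. Sakai, *Quadrature Domains* (Springer, 1982); B. Gustafsson, SIAM J. Math. Anal. **16**, 279 (1985).

[6] T. Alazard and H. Koch, *The Hele-Shaw semi-flow*, arXiv:2312.13678.

[7] L. A. Caffarelli, Acta Math. **139**, 155 (1977); J. Fourier Anal. Appl. **4**, 383 (1998); D. Kinderlehrer and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa **4**, 373 (1977); I. Blank, Indiana Univ. Math. J. **50**, 1077 (2001).

[8] L. A. Caffarelli and S. Salsa, *A Geometric Approach to Free Boundary Problems* (AMS, 2005), Chap. 11.

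[9] S. Richardson, J. Fluid Mech. **56**, 609 (1972); **102**, 263 (1981).

[10] B. Gustafsson, Acta Appl. Math. **1**, 209 (1983).

[11] E. DiBenedetto and A. Friedman, Trans. Amer. Math. Soc. **282**, 183 (1984).

[12] Yu. E. Hohlov, S. D. Howison, C. Huntingford, J. R. Ockendon and A. A. Lacey, Q. J. Mech. Appl. Math. **47**, 107 (1994).

[13] I. Athanasopoulos, L. A. Caffarelli and S. Salsa, Amer. J. Math. **130**, 485 (2008).

[14] A. Figalli, X. Ros-Oton and J. Serra, Publ. Math. IHÉS **132**, 181 (2020).

[15] C. Collins, I. Kim and S. Munoz, *Space-time geometry of Hele-Shaw flow*, arXiv:2608.16509.

[16] S.-Y. Lee, E. Bettelheim and P. Wiegmann, Physica D **219**, 22 (2006).
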